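\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\cW}{\mathcal W}\newcommand{\cK}{\mathcal K}\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}\newcommand{\chr}{\mathbf 1}
\newcommand{\wh}{\widehat}\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}\newcommand{\dc}{d_{\mathrm{conv}}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\re}{Re}

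\title[Strong Approximation of Quantum Walks]{Strong Approximation and Optimal Convergence Rates\\ for Translation-Invariant Quantum Walks in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider translation-invariant quantum walks on $\Z^d$ with finite-dimensional coin space and exponentially decaying jump amplitudes. Nothing is assumed about the band structure. We couple the position after $n$ steps to the asymptotic velocity $v$ so that it differs from $nv$ by more than $t$ with probability at most $C/t$, uniformly in $n$. Hence the weak limit theorem holds with rate $n^{-1}\log n$ in the Wasserstein distance. Both bounds are optimal. We deduce Berry--Esseen bounds over all convex sets. The exact rate is $n^{-1/3}$ for generic walks without band crossings in every dimension, and $n^{-1/(\kappa+1)}$ for walks on the line whose velocity has critical points of maximal order $\kappa$.
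\end{abstract}

\maketitle

\section{Introduction}

A translation-invariant quantum walk spreads linearly in time. More precisely, its position $\xi_n$ after $n$ steps, divided by $n$, converges in law to the group velocity $v$. This weak limit theorem was found by Konno \cite{Konno} for the coined walk on the line and was extended by Fourier methods in \cite{GJS,AVWW}. Sako \cite{Sako} proved it for all analytic walks on $\Z^d$, including those whose bands cross. Periodic Hamiltonians are treated in \cite{BS}.

Much less is known about the error. Sunada and Tate \cite{ST} obtained pointwise asymptotics for the two-state walk on the line, and \cite{CJWW} bounds the probability outside the propagation region. The closest earlier work is that of Hinrichs and Mittenb\"uhler \cite{HM}. For $d=1$ and regular bands they proved the rate $n^{-1/3}$ in the L\'evy metric. For the two-state shift-coin walk they used Airy asymptotics to identify $n^{-1/3}$ as the exact rate in the Kolmogorov metric. They also raised the problem of higher dimensions. There, bands need not be differentiable where they cross, and their Hessians can degenerate in ways that admit no finite classification. We know of no earlier global rate in this setting.

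In this article, we solve the problem for all analytic walks. We show that $\xi_n$ and $v$ can be realized on one probability space with
\begin{equation}\label{eq:intro}
	\PP\big[|\xi_n-nv|>t\big]\le \frac Ct\qquad\text{for all } t>0,
\end{equation}
where $C$ does not depend on $n$. Thus, as far as its position at a given time is concerned, the walker is a classical free particle up to a bounded number of lattice sites. The role of \eqref{eq:intro} is similar to that of the strong approximation of random walks \cite{KMT}. It gives the optimal Wasserstein rate $n^{-1}\log n$, and it reduces Berry--Esseen bounds to the regularity of the limit law. For example, if the limit law gives mass $O(\eps^{1/2})$ to the $\eps$-neighborhood of the boundary of a convex set $A$, then
\[
	\big|\PP[\xi_n/n\in A]-\PP[v\in A]\big|\lesssim \eps^{\frac12}+\frac1{n\eps}\asymp n^{-\frac13}\qquad\text{for }\eps=n^{-\frac23}.
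\]
We prove that this is the exact rate over convex sets for generic walks without band crossings, in every dimension. The classical rate over convex sets is $n^{-1/2}$ \cite{Bentkus}.

The proof of \eqref{eq:intro} uses no asymptotic expansion, and it has three parts. First, measuring the momentum with precision $1/\ell$ moves the position by $O(\ell)$ in the sense of optimal transport. Second, if all minors of the Hessian of a band have constant order of magnitude on the support of a wave packet, then the packet stays at bounded distance from its classical counterpart for all times. Third, this condition on the minors holds at scale $\eps$ outside a set of momenta of measure $O(\eps)$. We therefore measure the momentum more and more precisely until the condition holds. Precision $1/t$ suffices except with probability $O(1/t)$.

\subsubsection*{Structure of the Article}
Section~\ref{sec:results} contains the setting and the results. The first two parts of the argument are in Section~\ref{sec:transport}. In Section~\ref{sec:coupling} we prove the third and construct the coupling. The Berry--Esseen bounds are derived in Section~\ref{sec:BE}, and Appendix~\ref{app} shows that the coupling is optimal.

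\section{Model and Results}\label{sec:results}

\subsection{Lattice Dynamics}
We work on $\ell^2(\Z^d;\C^m)$ with position operator $X=(X_1,\dots,X_d)$ and Fourier transform $\wh\psi(p)=(2\pi)^{-d/2}\sum_x\psi_xe^{ip\cdot x}$, $p\in\T^d=(\R/2\pi\Z)^d$. An \emph{analytic walk} is a unitary $W$ that acts on $\wh\psi$ as multiplication by a real-analytic function $\wh W:\T^d\to U(m)$. Equivalently, $W$ commutes with translations and its matrix elements decay exponentially. This covers all finite-range walks with periodic coins, after enlarging the unit cell. It also covers $W=e^{iH}$ for all periodic finite-range Hamiltonians $H$.

Outside a closed null set of momenta we have, locally,
\begin{equation}\label{eq:bands}
	\wh W(p)=\sum_k e^{i\omega_k(p)}\Pi_k(p),
\end{equation}
with distinct eigenvalues $e^{i\omega_k}$, analytic \emph{bands} $\omega_k$ and analytic spectral projections $\Pi_k$; see Section~\ref{sec:bands}. The labels $k$ are only local. The velocities are bounded, since $|\partial_j\omega_k|\le\|\partial_j\wh W\|$.

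For a density matrix $\rho=\sum_i\rho_i|\psi_i\rangle\langle\psi_i|$ we set
\[
	\sigma\coloneqq\big(1+\tr(\rho|X|^2)\big)^{\frac12},\qquad
	\tau_k(p)\coloneqq\sum_i\rho_i\,|\Pi_k(p)\wh\psi_i(p)|^2 .
\]
The laws of the rescaled position after $n\ge1$ steps and of the asymptotic velocity are
\[
	\mu_n(A)\coloneqq\tr\big(W^n\rho W^{-n}\chr_A(X/n)\big),\qquad
	\mu(A)\coloneqq\int_{\T^d}\sum_k\chr_A(\nabla\omega_k(p))\,\tau_k(p)\dd p .
\]
For finite measures of equal mass, $\cW_q^q(\nu,\nu')$ denotes the infimum of $\int|x-y|^q\dd\pi$ over all measures $\pi$ with marginals $\nu$ and $\nu'$.

\subsection{The Coupling and the Wasserstein Distance}
Our main result is the following.

\begin{thm}\label{thm:main}
	For every analytic walk $W$ on $\Z^d$ there is $C>0$ with the following property. For every density matrix with $\sigma<\infty$ and every $n\ge1$, there are random vectors $\xi_n,v$ on a common probability space such that $\xi_n/n$ has law $\mu_n$, $v$ has law $\mu$, and
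	\begin{equation}\label{eq:main}
		\PP\big[|\xi_n-nv|>t\big]\le\frac{C\sigma}t\qquad\text{for all }t>0 .
	\end{equation}
	Moreover, $\cW_1(\mu_n,\mu)\le C\sigma n^{-1}\log n$ for $n\ge2$.
\end{thm}
\begin{proof}
	See Section~\ref{sec:mainproof}.
\end{proof}

Neither bound can be improved, in any dimension.

\begin{prop}\label{prop:sharp}
	Let $m=1$, $\wh W(p)=\exp(i\sum_j\sin p_j)$ and $\rho=|\delta_0\rangle\langle\delta_0|$. There are $c,t_0>0$ such that every coupling of $\xi_n$ and $v$ satisfies $\PP[|\xi_n-nv|>t]\ge c/t$ for $t_0\le t\le cn^{1/3}$. In particular, $\cW_1(\mu_n,\mu)\asymp n^{-1}\log n$ as $n\to\infty$.
\end{prop}
\begin{proof}
	See Appendix~\ref{app}.
\end{proof}

\begin{rem}
	Taking $t=(C\sigma n)^{1/2}$ shows that the L\'evy--Prokhorov distance of $\mu_n$ and $\mu$ is $O(n^{-1/2})$. For analytic walks and $\sigma<\infty$, this improves the bound $n^{-1/3}$ of \cite[Thm.~2.1]{HM} and extends it to all $d$. That theorem also covers $C^2$ bands, infinite-dimensional coins and states with only a first moment, which we do not treat.
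\end{rem}

\begin{rem}
	Theorem~\ref{thm:main} also holds in continuous time. For $e^{i(n+s)H}$ with $0\le s<1$, apply it to $W=e^{iH}$ and the state $e^{isH}\rho e^{-isH}$. This leaves $\mu$ unchanged and changes $\sigma$ by a bounded factor.
\end{rem}

\subsection{Berry--Esseen Bounds and Optimality}
We now consider
\[
	\dc(\mu_n,\mu)\coloneqq\sup\big\{|\mu_n(A)-\mu(A)|: A\subset\R^d\text{ convex and Borel}\big\}.
\]
This dominates the Kolmogorov distance of the distribution functions, and for $d=1$ the two agree up to a factor $2$. The relevant condition on the bands is
\begin{equation}\label{eq:gamma}
	\big|\big\{p\in\T^d:\min_k|\det D^2\omega_k(p)|<\delta\big\}\big|\le C\delta^\gamma\qquad\text{for all }\delta>0 .
\end{equation}

\begin{thm}\label{thm:convex}
	Let $W$ be an analytic walk with $\det D^2\omega_k\ne0$ almost everywhere, for all $k$. Then \eqref{eq:gamma} holds for some $\gamma>0$. For each such $\gamma$, and each $\rho$ with $\sigma<\infty$ and bounded $\tau_k$,
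	\[
		\dc(\mu_n,\mu)=O\big(n^{-\frac\gamma{1+2\gamma}}\big).
	\]
\end{thm}

The $\tau_k$ are bounded if $\rho$ is supported on finitely many sites. For $d=1$ they are bounded whenever $\sigma<\infty$, by the Sobolev embedding.

We say that $W$ has \emph{no crossings} if the number of distinct eigenvalues of $\wh W(p)$ is constant. We call such a walk \emph{transversal} if each map $p\mapsto D^2\omega_k(p)$ is transversal to the manifolds of symmetric matrices of fixed rank. Explicitly, at every $p$, the map $h\mapsto D^3\omega_k(p)(h,\cdot,\cdot)$ must be onto the symmetric bilinear forms on $\ker D^2\omega_k(p)$. By Thom's transversality theorem, this is generic among walks without crossings. The shift-coin walks of \cite[Thm.~2.2]{HM} are transversal.

\begin{thm}\label{thm:third}
	Let $W$ be a transversal analytic walk on $\Z^d$ and let $\rho$ be supported on finitely many sites. Then $\dc(\mu_n,\mu)=O(n^{-1/3})$. If each $\tau_k$ is positive on a dense subset of $\{\det D^2\omega_k=0\}$, then
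	\[
		\dc(\mu_n,\mu)\asymp n^{-\frac13},\qquad n\to\infty .
	\]
\end{thm}

The positivity condition holds, for instance, for a walker at the origin with maximally mixed coin state.

For $d=1$ no genericity is needed. By Rellich's theorem \cite[\S\,II.6]{Kato}, $\omega_k$ and $\Pi_k$ continue analytically to all of $\R$, and $\omega_k'$ and $\Pi_k$ have period $2\pi m!$. Assume that no band is affine, which means that $\mu$ has no atom for any state. Let $\kappa$ be the largest order of vanishing of $\omega_k'-\omega_k'(p_0)$ at $p_0$, over all $k$ and $p_0$. By periodicity, $2\le\kappa<\infty$.

\begin{thm}\label{thm:1d}
	Let $W$ be an analytic walk on $\Z$ without affine bands and let $\sigma<\infty$. Then $\dc(\mu_n,\mu)=O(n^{-1/(\kappa+1)})$. If $\tau_k(p_0)>0$ for one pair $(k,p_0)$ at which the order $\kappa$ is attained, then
	\[
		\dc(\mu_n,\mu)\asymp n^{-\frac1{\kappa+1}},\qquad n\to\infty .
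	\]
\end{thm}
\begin{proof}[Proofs of Theorems \ref{thm:convex}, \ref{thm:third} and \ref{thm:1d}]
	See Section~\ref{sec:BE}.
\end{proof}

\begin{rem}
	Every $\kappa\ge2$ occurs: take $m=1$ and $\omega'(p)=\sin^\kappa p-\mathrm{const}$. So the Kolmogorov exponent $1/3$ is not universal, whereas the bound \eqref{eq:main} is. Anomalous scaling at higher-order fronts was observed for particular models in \cite{BD}, by local expansions and numerics.
\end{rem}

\section{Transport Estimates}\label{sec:transport}

In this section we work in the continuum. For a Hilbert space $\cK$ and $u\in L^2(\R^d;\cK)$, let
\[
	\check u(x)\coloneqq(2\pi)^{-\frac d2}\int e^{-ip\cdot x}u(p)\dd p,\qquad Q[u]\coloneqq|\check u(x)|^2\dd x .
\]
Thus $Q[u]$ is the distribution of the position $X=-i\nabla_p$. We use that $\cW_2$ satisfies the triangle inequality and that $\cW_2^2(\sum_i\nu_i,\sum_i\nu_i')\le\sum_i\cW_2^2(\nu_i,\nu_i')$. We also use Kantorovich duality \cite[Thm.~5.10]{Villani}:
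\begin{equation}\label{eq:dual}
	\cW_2^2(\nu,\nu')=\sup\Big\{\int f\dd\nu-\int g\dd\nu': f,g\text{ bounded and continuous},\ f(x)-g(y)\le|x-y|^2\Big\}.
\end{equation}

\subsection{The Cost of a Measurement}
The idea of coupling the distributions before and after a unitary through a min-cut inequality is due to Aaronson \cite{Aaronson}. We need a version with state-dependent capacities.

\begin{lem}\label{lem:isometry}
	Let $\Theta(p):\C^m\to\cK$, $p\in\R^d$, be a smooth family of isometries with bounded derivatives. Assume $\|\partial_j^{d+3}\Theta\|_\infty\le A\ell^{d+3}$ for all $j$ and some $\ell>0$. Then
	\[
		\cW_2^2\big(Q[u],Q[\Theta u]\big)\le C\ell^2\|u\|^2\qquad\text{for all }u\in L^2(\R^d;\C^m),
	\]
	where $C$ depends only on $d$ and $A$.
\end{lem}
\begin{proof}
	By scaling, let $\ell=1$. For $\alpha\in\Z^d$, let $\chr_\alpha$ be the projection onto positions in $\alpha+[0,1)^d$, and put $\chr_I=\sum_{\alpha\in I}\chr_\alpha$. Let $u'=\Theta u$. It suffices to compare the measures $\nu(\alpha)=\|\chr_\alpha u\|^2$ and $\nu'(\beta)=\|\chr_\beta u'\|^2$ on $\Z^d$.

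	If $Y=\chr_\beta Y\chr_\alpha$ is bounded, then $\|[X_j,Y]\|\ge(|\alpha_j-\beta_j|-2)\|Y\|$. We iterate this $d+3$ times and use $[X_j,\Theta]=-i\partial_j\Theta$ to get
	\begin{equation}\label{eq:offdiag}
		\|\chr_\beta\Theta\chr_\alpha\|\le C(1+|\alpha-\beta|)^{-d-3}.
	\end{equation}
	For $I,J\subset\Z^d$, both $E=\Theta\chr_I\Theta^*$ and $F=\chr_J$ are orthogonal projections. The inequality $(E-F)^2\ge0$ can be rewritten as $E-F\le(1-F)E+E(1-F)$. Its expectation in $u'$ gives
	\[
		\nu(I)-\nu'(J)\le2\re\langle\chr_{J^c}u',\Theta\chr_Iu\rangle\le2\sum_{\alpha\in I,\,\beta\notin J}c_{\alpha\beta},\qquad
		c_{\alpha\beta}\coloneqq\|\chr_\beta u'\|\,\|\chr_\beta\Theta\chr_\alpha\|\,\|\chr_\alpha u\| .
	\]
	Given $f,g$ as in \eqref{eq:dual}, take $I=\{f>s\}$, $J=\{g>s\}$ and integrate over $s\in\R$. This yields
	\[
		\int f\dd\nu-\int g\dd\nu'\le2\sum_{\alpha,\beta}c_{\alpha\beta}\big(f(\alpha)-g(\beta)\big)_+\le2\sum_{\alpha,\beta}c_{\alpha\beta}|\alpha-\beta|^2 .
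	\]
	By \eqref{eq:offdiag} and Young's inequality, the last sum is at most $C\|u\|^2$.
\end{proof}

\subsection{A Uniform Division Lemma}
Write $P(p,R)=\{z\in\C^d:|z-p|_\infty<R\}$ and $P_R=P(0,R)$. We call a holomorphic function $\phi$ on a polydisc \emph{$K$-balanced} if every minor $\Delta$ of $D^2\phi$, of every size, satisfies
\[
	\sup|\Delta|\le K\inf|\Delta| .
\]
Minors may vanish identically, and no bound on the size of $\phi$ is imposed. In particular, $n\phi$ is $K$-balanced whenever $\phi$ is. This is the reason why our estimates are uniform in time. Dot products below are bilinear.

\begin{lem}\label{lem:division}
	There are $\delta\in(0,\frac12)$ and $C>0$, depending only on $d$ and $K$, such that the following holds. If $\phi$ is $K$-balanced on $P_1$ and $G=\nabla\phi$, then for $p,q\in P_{2\delta}$
	\begin{equation}\label{eq:division}
		(p-q)\cdot G(p)-\phi(p)+\phi(q)=w(p,q)\cdot\big(G(p)-G(q)\big),
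	\end{equation}
	where
	\begin{equation}\label{eq:w}
		w(p,q)=\tfrac12(p-q)+\sum_{j,k}(p-q)_j(p-q)_k\,w^{jk}(p,q)
	\end{equation}
	with holomorphic functions $w^{jk}:P_{2\delta}\times P_{2\delta}\to\C^d$ bounded by $C$.
\end{lem}
\begin{proof}
	In this proof, ``bounded'' and ``near $0$'' refer to constants and radii that depend only on $d$ and $K$. By Cauchy's estimates, bounded holomorphic functions have bounded derivatives near $0$.

	\emph{Step 1: A normal form.} We claim that near $0$
	\begin{equation}\label{eq:normal}
		DG=N\Lambda\,Dy .
	\end{equation}
	Here $\Lambda$ is a constant matrix, $N$ is a bounded holomorphic matrix function, $y$ is a bounded holomorphic map with $y(0)=0$, and $N(0)$, $Dy(0)$ have bounded inverses.

	For this claim we may permute the components of $G$ and the variables independently. The rank $d_0$ of $H=DG$ is constant. Let $\Delta_k^{ij}$ be the minor of $H$ with rows $1,\dots,k-1,i$ and columns $1,\dots,k-1,j$, and let $\Delta_k=\Delta_k^{kk}$, $\Delta_0=1$. By Gaussian elimination with complete pivoting at $0$, we may assume
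	\[
		|\Delta_k^{ij}(0)|\le|\Delta_k(0)|\ne0\qquad\text{for }k\le d_0\text{ and }i,j\ge k .
	\]
	Then $H=L\Gamma U$ on $P_1$, with $L$ unit lower triangular, $U$ unit upper triangular and $\Gamma$ diagonal. For $k\le d_0$,
	\[
		L_{ik}=\Delta_k^{ik}/\Delta_k,\qquad U_{kj}=\Delta_k^{kj}/\Delta_k,\qquad\Gamma_k=\Delta_k/\Delta_{k-1}.
	\]
	For $k>d_0$ we have $\Gamma_k=0$, and we take the $k$-th column of $L$ and the $k$-th row of $U$ from the identity matrix. Since $\phi$ is balanced, $L$, $U$ and their inverses are bounded, and $|\Gamma_k|\le K^2|\Gamma_k(0)|$. Pivoting also gives $|\Gamma_{k+1}(0)|\le2|\Gamma_k(0)|$. Hence
	\begin{equation}\label{eq:ordered}
		|\Gamma_i(z)|\le C|\Gamma_k(0)|\qquad\text{for }i\ge k,\ z\in P_1 .
	\end{equation}

	Fix $k\le d_0$ and write $z=(z',z'')\in\C^k\times\C^{d-k}$. Split the first $k$ rows of $H$ and $U$ accordingly into $(H',H'')$ and $(U',U'')$. The matrix $B=(H')^{-1}H''=(U')^{-1}U''$ is bounded. So for $z$ near $0$ we can solve
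	\[
		\dot\zeta(s)=B\big(\zeta(s),(1-s)z''\big)z'',\qquad\zeta(0)=z',
	\]
	on $[0,1]$. The map $R(z)=\zeta(1)$ is bounded and holomorphic, with $R(0)=0$. The functions $G_1,\dots,G_k$ are constant along $(\zeta(s),(1-s)z'')$, so they take the same values at $z$ and at $(R(z),0)$. Differentiating this identity gives
	\[
		H'(R(z),0)\,DR(z)=(H',H'')(z).
	\]
	Let $y_k$ be the last component of $R$. Then $Dy_k(z)$ is a linear combination of the first $k$ rows of $U(z)$. At $0$ we have $DR=(U')^{-1}(U',U'')$, so $Dy_k(0)$ is the $k$-th row of $U(0)$. For $k>d_0$ let $y_k(z)=z_k$.

	Thus $Dy=TU$, where $T$ is lower triangular and bounded near $0$, with $T(0)=1$. Hence $T^{-1}$ is bounded near $0$, and $H=L\Gamma T^{-1}Dy$. By \eqref{eq:ordered}, the $k$-th column of $L\Gamma T^{-1}$ is bounded by $C|\Gamma_k(0)|$. Let $\Lambda=\Gamma(0)$. For $k\le d_0$, define the $k$-th column of $N$ by dividing that column by $\Gamma_k(0)$. Take the remaining columns from the identity. Then \eqref{eq:normal} holds, with $N(0)=L(0)$ and $Dy(0)=U(0)$.

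	\emph{Step 2: Division.} By the inverse function theorem, $y$ has a bounded holomorphic inverse near $0$. For $p,q$ near $0$, define
	\[
		\gamma(s)=y^{-1}\big((1-s)y(q)+sy(p)\big),\qquad N_s=\int_0^1N(\gamma(st))\dd t,\qquad 0\le s\le1 .
	\]
	The matrices $N_s$ are close to $N(0)$, so they have bounded inverses. By \eqref{eq:normal},
	\[
		G(\gamma(s))-G(q)=sN_s\Lambda\big(y(p)-y(q)\big)=sN_sN_1^{-1}\big(G(p)-G(q)\big).
	\]
	The left side of \eqref{eq:division} equals $\int_0^1(G(p)-G(\gamma(s)))\cdot\dot\gamma(s)\dd s$. So \eqref{eq:division} holds with the bounded holomorphic function
	\[
		w(p,q)=\int_0^1\big(1-sN_sN_1^{-1}\big)^{\mathsf T}\dot\gamma(s)\dd s .
	\]
	We have $N_sN_1^{-1}=1+O(|p-q|)$ and $\dot\gamma=p-q+O(|p-q|^2)$. Hence $w=\frac12(p-q)+O(|p-q|^2)$, and Taylor's formula in $p$ around $q$ gives \eqref{eq:w}.
\end{proof}

\subsection{A Single Wave Packet}
We now interpolate between the quantum and the classical distribution. Lemma~\ref{lem:division} permits an integration by parts as in Moser's homotopy method \cite{Moser}. The outcome is a continuity equation, as in \cite{BB}, with a signed second-order error. That such errors are compatible with $\cW_2$ is suggested by Rio's comparison with the Zolotarev metric \cite{Rio}. We control them by Lasry--Lions regularization \cite{LL}.

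\begin{prop}\label{prop:local}
	Let $\phi$ be $K$-balanced on $P_1$ and real at real points. Let $a\in H^1(\R^d;\C^m)$ have compact support in $(-\delta,\delta)^d$, with $\delta$ from Lemma~\ref{lem:division}. Then
	\[
		\cW_2^2\big(Q[e^{i\phi}a],\,(\nabla\phi)_*(|a|^2\dd p)\big)\le C\|a\|_{H^1}^2,
	\]
	where $C$ depends only on $d$ and $K$.
\end{prop}
\begin{proof}
	By subadditivity, we may assume that $a$ is scalar. By lower semicontinuity of $\cW_2$ and homogeneity, we may assume that $a$ is smooth and $\|a\|=1$.

	\emph{Step 1: A continuity equation.} Let $0<s\le1$ and let $b,c\in L^2$ be supported in $(-\delta,\delta)^d$. Denote by $M_s[c,b]$ the image under $x\mapsto sx$ of the complex measure with density $\overline{(e^{i\phi/s}c)^\vee}\,(e^{i\phi/s}b)^\vee$. Its total variation is at most $\|b\|\|c\|$. Its characteristic function is
	\[
		\wh M_s[c,b](\lambda)=\int e^{iF_s}\,b(p)\overline{c(q)}\dd q,\qquad p=q+s\lambda,\quad F_s=\frac{\phi(p)-\phi(q)}s .
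	\]
	The probability measures $\nu_s=M_s[a,a]$ satisfy $\nu_1=Q[e^{i\phi}a]$. As $s\to0$, they converge weakly to $\nu_0=(\nabla\phi)_*(|a|^2\dd p)$.

	Let $\mathsf D=\nabla_p+\nabla_q$. This is the gradient in $q$ at fixed $s$ and $\lambda$, and it annihilates $p-q$. We have $\mathsf DF_s=(G(p)-G(q))/s$, and $s^2\partial_sF_s$ is the left side of \eqref{eq:division}. Therefore
	\[
		\partial_se^{iF_s}=s^{-1}w\cdot\mathsf De^{iF_s}.
	\]
	We differentiate $\wh\nu_s$, integrate by parts in $q$ and insert \eqref{eq:w}. This gives
	\[
		\partial_s\wh\nu_s(\lambda)=\int e^{iF_s}\Big[\frac\lambda2\cdot\big(\nabla a(p)\overline{a(q)}-a(p)\overline{\nabla a(q)}\big)-s\sum_{j,k}\lambda_j\lambda_k\,\mathsf D\cdot\big(w^{jk}(p,q)\,a(p)\overline{a(q)}\big)\Big]\dd q .
	\]
	The first term equals $i\lambda\cdot\wh J_s(\lambda)$, where $J_s=\re M_s[a,Xa]$. For the second, expand $w^{jk}$ in a power series in $(p,q)$. The coefficients of degree $l$ are bounded by $C(2\delta)^{-l}$, whereas $a$ is supported in $(-\delta,\delta)^d$. Hence $\mathsf D\cdot(w^{jk}a(p)\overline{a(q)})=\sum_ib_i(p)\overline{c_i(q)}$ with $\sum_i\|b_i\|\|c_i\|\le C\|a\|_{H^1}$. So the second term equals $-s\sum_{j,k}\lambda_j\lambda_k\wh E_s^{jk}(\lambda)$, for measures $E_s^{jk}$ of total variation at most $C\|a\|_{H^1}$.

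	For Schwartz functions $h$, Fourier inversion now gives
	\[
		\frac{\mathrm d}{\mathrm ds}\int h\dd\nu_s=\int\nabla h\cdot\mathrm dJ_s+s\sum_{j,k}\int\partial_j\partial_kh\dd E^{jk}_s .
	\]
	In integrated form, this extends by a cutoff to all smooth real $h$ that are bounded together with their derivatives. By the Cauchy--Schwarz inequality in the definition of $J_s$,
	\begin{equation}\label{eq:cont}
		\frac{\mathrm d}{\mathrm ds}\int h\dd\nu_s\le\|\nabla a\|\Big(\int|\nabla h|^2\dd\nu_s\Big)^{\frac12}+C\|a\|_{H^1}\|D^2h\|_\infty .
	\end{equation}

	\emph{Step 2: Duality.} Let $g$ be bounded and continuous, and put $f(x)=\inf_y\big(g(y)+|x-y|^2/6\big)$. By \eqref{eq:dual}, it suffices to show $\int f\dd\nu_1-\int g\dd\nu_0\le C\|a\|^2_{H^1}$. For $1\le t\le2$ let
	\[
		h_t(x)=\sup_y\Big(f(y)-\frac{|x-y|^2}{2t}\Big).
	\]
	Then $f\le h_t\le g$, and $h_t+|x|^2/(2t)$ is convex. The function $f-|y|^2/6$ is concave, and the quadratic form $|y|^2/3-|x-y|^2/t-|x|^2/(3-t)$ is negative semidefinite. Thus $h_t-|x|^2/(2(3-t))$ is the supremum over $y$ of a jointly concave function, and so it is concave. It follows that $\nabla h_t$ is bounded and $1$-Lipschitz. The maximizer $y$ is unique by strong concavity, so $\partial_th_t=\frac12|\nabla h_t|^2$.

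	Let $\tilde h_s$ be a mollification in $x$ of $h_{2-s}$. Then $\|D^2\tilde h_s\|_\infty\le1$, and $\partial_s\tilde h_s\le-\frac12|\nabla\tilde h_s|^2$ by Jensen's inequality. With \eqref{eq:cont} we obtain
	\[
		\frac{\mathrm d}{\mathrm ds}\int\tilde h_s\dd\nu_s\le\tfrac12\|\nabla a\|^2+C\|a\|_{H^1}\le C\|a\|_{H^1}^2 .
	\]
	Integrate over $(0,1]$, remove the mollification, and use $f\le h_1$ and $h_2\le g$.
\end{proof}

\section{Construction of the Coupling}\label{sec:coupling}

From now on $\wh W$ is regarded as a periodic function on $\R^d$, and constants may depend on $W$.

\subsection{The Band Structure}\label{sec:bands}
Call a polydisc with real center \emph{$K$-regular} if \eqref{eq:bands} holds at its real points, with $\omega_k$ and $\Pi_k$ holomorphic on the polydisc, $\|\Pi_k\|\le K$, and every $\omega_k$ $K$-balanced. For $p\in\R^d$ let $r(p)$ be the supremum of all $R\le1$ for which $P(p,R)$ is $K$-regular, and let $r(p)=0$ if there is none. Regularity passes to smaller polydiscs, so $r$ is $1$-Lipschitz with respect to $|\cdot|_\infty$.

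The next statement is in the spirit of the regular decompositions of subanalytic geometry \cite{KP}. We give a direct proof.

\begin{prop}\label{prop:bands}
	There are $K$ and $C$ such that for all $\eps>0$ and $a\in H^1(\R^d;\C^m)$
	\[
		\int_{\{r\le\eps\}}|a|^2\dd p\le C\eps\,\|a\|\,\|a\|_{H^1}.
	\]
\end{prop}
\begin{proof}
	\emph{Step 1: Algebraic equations.} Let $\cO$ be the ring of periodic holomorphic functions on a strip around $\R^d$ to which $\wh W$ extends. It is an integral domain, with fraction field $\mathbb K$. Let $\Psi(p,z)\in\mathbb K[z]$ be the monic square-free part of $\det(z-\wh W(p))$. Choose $b\in\cO\setminus\{0\}$ divisible by $\det\wh W$, by the denominators of the coefficients of $\Psi$, and by the numerator of its discriminant.

	On a polydisc with real center on which $b\ne0$, the roots $z_k$ of $\Psi$ are simple, nonzero and holomorphic. They are the distinct eigenvalues of $\wh W$. We obtain \eqref{eq:bands} with $\omega_k=-i\log z_k$ and $\Pi_k=\prod_{l\ne k}(\wh W-z_l)/(z_k-z_l)$. Moreover,
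	\begin{equation}\label{eq:implicit}
		z\,\partial_z\Psi\,\nabla\omega_k=i\nabla_p\Psi\qquad\text{at }z=z_k .
	\end{equation}
	Let $g_k$ be a fixed entry of $\Pi_k$ or a fixed minor of $D^2\omega_k$. By these formulas, $g_k$ is a rational function of $z_k$ with coefficients in $\mathbb K$, and this rational function depends neither on $k$ nor on the polydisc. By symmetry in the roots, $\prod_k(T-g_k)\in\mathbb K[T]$. Clearing denominators, we get
	\begin{equation}\label{eq:poly}
		\sum_{i=0}^mc_i(p)\,g_k(p)^i=0
	\end{equation}
	with $c_i\in\cO$ not all zero and independent of the polydisc. Let $\cC\subset\cO\setminus\{0\}$ be the finite set consisting of $b$ and all nonzero coefficients of all these equations.

	\emph{Step 2: A criterion for regularity.} Suppose that $\sup|c|\le3\inf|c|$ for all $c\in\cC$ on a polydisc with real center. Then no $c\in\cC$ has a zero there. At a point where $g_k\ne0$, the two largest terms in \eqref{eq:poly} are nonzero, and their moduli differ by a factor of at most $m$. So for some $i>j$, the number $|g_k|^{i-j}$ is within a factor $m$ of $|c_j/c_i|$. This ratio varies by a factor of at most $9$ on the polydisc. Hence the nonzero values of $|g_k|$ lie in a union of at most $(m+1)^2$ intervals of the form $[A,9m^2A]$ with $A>0$.

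	The range of $|g_k|$ is connected. So either $g_k\equiv0$, or $\sup|g_k|\le(9m^2)^{(m+1)^2}\inf|g_k|$. Since $\|\Pi_k\|=1$ at the center, the polydisc is $K$-regular, with $K$ depending only on $m$.

	\emph{Step 3: The exceptional set.} By analyticity and compactness, there are $N\ge1$ and $c_*>0$ with $\max_{|\alpha|\le N}|\partial^\alpha c|\ge c_*$ on $\R^d$ for all $c\in\cC$. For $\eps\le1$, let $E_\eps\subset\R^d$ be the union of the sets $\{|f|<\eps|\nabla f|\}$ over all $f=\partial^\beta c\not\equiv0$ with $c\in\cC$ and $|\beta|<N$. If $p\notin E_\eps$, then $|\partial^\alpha c(p)|\le\eps^{-|\alpha|}|c(p)|$ for $|\alpha|\le N$. In particular,
	\begin{equation}\label{eq:loj}
		|c(p)|\ge c_*\eps^N\qquad\text{for }p\notin E_\eps,\ c\in\cC .
	\end{equation}
	For $z\in P(p,\vartheta\eps)$ and a small fixed $\vartheta>0$, Taylor's formula gives
	\[
		|c(z)-c(p)|\le C\vartheta|c(p)|+C(\vartheta\eps)^{N+1}\le\tfrac12|c(p)| .
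	\]
	By Step 2, $r\ge\vartheta\eps$ outside $E_\eps$. It remains to bound $\int_{E_\eps}|a|^2$.

	Fix one of the functions $f$ and a point $p_0\in\R^d$. There is a basis of real vectors $e$ with $t\mapsto f(p_0+te)$ not identically zero. For each of them, the Weierstrass preparation theorem gives a box around $p_0$, with one edge parallel to $e$, on which $f$ is a nonvanishing function times a monic polynomial in the coordinate $t$ along $e$. On each segment of the box parallel to $e$ we thus have $|\partial_ef/f|\le C+\sum_i|t-t_i|^{-1}$, with a fixed number of roots $t_i$. So $\{|f|<\eps|\partial_ef|\}$ meets the segment in a set of length at most $C\eps$. On the segment we also have $\sup|a|^2\le C\int(|a|^2+|a||\partial_ea|)$. Therefore
	\[
		\int_{\text{box}\,\cap\,\{|f|<\eps|\partial_ef|\}}|a|^2\le C\eps\int_{\text{box}}\big(|a|^2+|a||\nabla a|\big).
	\]
	Now $|\nabla f|\le C\max_e|\partial_ef|$. Up to periods, finitely many points $p_0$ suffice to cover $\R^d$ by the intersections of their $d$ boxes, and the boxes have bounded overlap. Summation gives $\int_{E_\eps}|a|^2\le C\eps\|a\|\|a\|_{H^1}$. This proves the claim for small $\eps$, and for large $\eps$ it is trivial. The same argument shows $|E_\eps\cap[0,2\pi)^d|\le C\eps$.
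\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}
We fix $K$ from Proposition~\ref{prop:bands} and the corresponding $\delta$ from Lemma~\ref{lem:division}. For \eqref{eq:main} it suffices to treat pure states $\psi$. Indeed, couplings can be mixed, and the average of the values of $\sigma$ of the $\psi_i$ is at most $\sigma$ by Jensen's inequality.

\emph{Step 1: Passing to the continuum.} Fix $\varphi\in C_c^\infty((-\frac12,\frac12)^d)$ with $\|\varphi\|=1$. Define $a$ by $\check a=\sum_x\psi_x\varphi(\cdot-x)$, and let $u=\wh W^na$. Then $\|a\|=1$ and $\|a\|_{H^1}\le C\sigma$. In Steps 2--4 we write $\sigma$ for $\|a\|_{H^1}\ge1$. We have $\check u=\sum_x(W^n\psi)_x\varphi(\cdot-x)$. So if $Y$ has law $Q[u]$, the lattice point nearest to $Y$ has the law of $\xi_n$. For $b\in L^2(\R^d;\C^m)$ define the classical distribution
\[
	\Cl[b](A)\coloneqq\int_{\R^d}\sum_k\chr_A(n\nabla\omega_k(p))\,|\Pi_k(p)b(p)|^2\dd p .
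\]
The function $a$ is $\wh\psi$ times a scalar function. The squared moduli of the $2\pi\Z^d$-translates of this scalar function sum to $1$, because the lattice translates of $\varphi$ are orthonormal. Hence $\Cl[a]$ is the law of $nv$. Since \eqref{eq:main} is trivial for $t\le C\sigma$, it suffices to couple $Q[u]$ with $\Cl[a]$.

\emph{Step 2: Cutoffs.} Let $M=1+1/\delta$, and choose $j_0\ge0$ with $2^{j_0}\le\sigma<2^{j_0+1}$. For $j\ge j_0$, mollify $\frac\pi2\chr_{\{r\ge\frac32M2^{-j}\}}$ at scale $2^{-j}$. This gives $\theta_j:\R^d\to[0,\frac\pi2]$ with $|\partial^\alpha\theta_j|\le C_\alpha2^{j|\alpha|}$ and
\[
	\theta_j=0\ \text{ on }\{r\le M2^{-j}\},\qquad\theta_j=\tfrac\pi2\ \text{ on }\{r\ge2M2^{-j}\}.
\]
Put $\eta_{j_0}=1$ and $\eta_{j+1}=\cos\theta_j$, so that $\eta_{j+1}=\eta_j\cos\theta_j$. By Proposition~\ref{prop:bands} for $j>j_0$, and trivially for $j=j_0$,
\begin{equation}\label{eq:mass}
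	m_j\coloneqq\int_{\supp\eta_j}|a|^2\le C\sigma2^{-j}.
\end{equation}
The probability measures
\[
	\nu_j\coloneqq Q[\eta_ju]+\Cl\big[(1-\eta_j^2)^{\frac12}a\big]
\]
start at $\nu_{j_0}=Q[u]$ and converge to $\Cl[a]$ in total variation.

\emph{Step 3: One scale.} We claim that
\begin{equation}\label{eq:step}
	\cW_2^2\big(Q[\eta_ju],\ Q[\eta_{j+1}u]+\Cl[\eta_j\sin\theta_j\,a]\big)\le C\sigma2^j .
\end{equation}
Fix a real $g\in C_c^\infty((-1,1)^d)$ with $\sum_{z\in\Z^d}g(\cdot-z)^2=1$, and let $\chi_z(p)=\sin\theta_j(p)\,g(2^jp-z)$. If $\chi_z\not\equiv0$, then $r(2^{-j}z)>(M-1)2^{-j}$. So the polydisc $P(2^{-j}z,R)$ with $R=2^{-j}/\delta$ is $K$-regular. Denote its bands and projections by $\omega_{z,k}$ and $\Pi_{z,k}$. The maps
\[
	\Theta(p)=\big(\cos\theta_j(p),\,(\chi_z(p)\Pi_{z,k}(p))_{z,k}\big):\C^m\to\C^m\oplus\bigoplus_{z,k}\C^m
\]
are isometries. Near each $p$ only boundedly many components are nonzero, so Cauchy's estimates give $\|\partial^\alpha\Theta\|\le C_\alpha2^{j|\alpha|}$. Let $b_{z,k}=\chi_z\eta_j\Pi_{z,k}a$. Lemma~\ref{lem:isometry} with $\ell=2^j$ yields
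\[
	\cW_2^2\Big(Q[\eta_ju],\ Q[\eta_{j+1}u]+\sum_{z,k}Q[e^{in\omega_{z,k}}b_{z,k}]\Big)\le C4^jm_j .
\]
Next, rescale each polydisc to $P_1$ and apply Proposition~\ref{prop:local} to the $K$-balanced phase $n\omega_{z,k}$. Scaling back and summing, we get
\[
	\cW_2^2\Big(\sum_{z,k}Q[e^{in\omega_{z,k}}b_{z,k}],\ \Cl[\eta_j\sin\theta_j\,a]\Big)
	\le C\sum_{z,k}\big(R^{-2}\|b_{z,k}\|^2+\|\nabla b_{z,k}\|^2\big)\le C\big(4^jm_j+\|\nabla a\|^2\big).
\]
Now \eqref{eq:step} follows from \eqref{eq:mass} and $\|\nabla a\|^2\le\sigma^2\le2\sigma2^j$.

\emph{Step 4: Gluing.} Adding $\Cl[(1-\eta_j^2)^{1/2}a]$ to the two measures in \eqref{eq:step} gives $\nu_j$ and $\nu_{j+1}$. We couple this common part identically, and the rest by \eqref{eq:step}. Composing these couplings gives a Markov chain $(Y_j)_{j\ge j_0}$ such that $Y_j$ has law $\nu_j$ and
\[
	\PP[Y_{j+1}\ne Y_j]\le C\sigma2^{-j},\qquad\EE|Y_{j+1}-Y_j|^2\le C\sigma2^j .
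\]
By the Borel--Cantelli lemma, $Y_j$ is eventually constant. Its limit $Y_\infty$ has law $\Cl[a]$. Given $t\ge\sigma$, choose $J\ge j_0$ with $2^J\le t<2^{J+1}$. By the inequalities of Chebyshev and Minkowski,
\[
	\PP\big[|Y_{j_0}-Y_\infty|>t\big]\le\sum_{j\ge J}C\sigma2^{-j}+\frac1{t^2}\Big(\sum_{j<J}(C\sigma2^j)^{\frac12}\Big)^2\le\frac{C\sigma}t .
\]
This proves \eqref{eq:main}.

\emph{Step 5: The Wasserstein bound.} Let $D=|\xi_n-nv|$. Since $v$ and the commutators $[X_j,W]$ are bounded, $\EE D^2\le C\sigma^2n^2$. Hence
\[
	\EE D\le\sigma+\int_\sigma^{\sigma n^2}\frac{C\sigma}t\dd t+\frac{\EE D^2}{\sigma n^2}\le C\sigma\log n\qquad\text{for }n\ge2 .
\]
Dividing by $n$ completes the proof. \qed

\section{Berry--Esseen Bounds}\label{sec:BE}

In this section, constants may also depend on $\rho$.

\subsection{Proof of Theorem \ref{thm:convex}}
Consider \eqref{eq:poly} for $g_k=\det D^2\omega_k$. Its constant coefficient $c_0$ is a nonzero multiple of $\prod_kg_k$, so $c_0\in\cC$. If $|g_k(p)|<\delta\le1$, then $|c_0(p)|\le C\delta$. By \eqref{eq:loj}, for small $\delta$ this forces $p\in E_\eps$ with $\eps=C\delta^{1/N}$. Thus \eqref{eq:gamma} holds with $\gamma=1/N$.

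Next, the number of pairs $(p,k)$ with $p\in\T^d$, $b(p)\ne0$, $\nabla\omega_k(p)=v$ and $\det D^2\omega_k(p)\ne0$ is bounded uniformly in $v$. Indeed, the triples $(p,z_k(p),\nabla\omega_k(p))$ with $b(p)\neq0$ form a relatively compact semianalytic set, by \eqref{eq:implicit}. The pairs in question are isolated points of the fibers of its projection to the last factor. The fibers of an analytic map on a relatively compact semianalytic set have a uniformly bounded number of connected components \cite[Thm.~3.14]{BM}.

The change of variables formula and \eqref{eq:gamma} now give, for all Borel sets $E$,
\[
	\mu(E)\le C\delta^\gamma+C\delta^{-1}|E\cap\supp\mu| .
\]
Let $A$ be convex and let $E$ be the closed $\eps$-neighborhood of $\partial A$, with $\eps\le1$. Since $\supp\mu$ is bounded, $|E\cap\supp\mu|\le C\eps$ uniformly in $A$. If exactly one of $\xi_n/n$ and $v$ lies in $A$, then $v\in E$ or $|\xi_n-nv|>n\eps$. By Theorem~\ref{thm:main},
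\[
	|\mu_n(A)-\mu(A)|\le C\Big(\delta^\gamma+\frac\eps\delta+\frac1{n\eps}\Big).
\]
Choose $\delta=n^{-1/(1+2\gamma)}$ and $\eps=\delta^{1+\gamma}$. \qed

\subsection{Proof of Theorem \ref{thm:third}}
Since there are no crossings, $\nabla\omega_k$ and $\Pi_k$ are analytic on $\R^d$ and periodic under $2\pi m!\,\Z^d$.

\emph{Upper bound.} We verify \eqref{eq:gamma} with $\gamma=1$. Near a point where $D^2\omega_k$ has corank $l\ge1$, its determinant is a nonvanishing function times $\det S(p)$, where $S(p)$ is a symmetric $l\times l$ Schur complement. Transversality says that $S$ is a submersion at that point. So it suffices to show that the set of symmetric matrices with $\|S\|\le1$ and $|\det S|<\delta$ has measure $O(\delta)$. The eigenvalues $|s_1|\le\dots\le|s_l|\le1$ have density $C\prod_{i<j}|s_i-s_j|\le C|s_2\cdots s_l|$. Integrating first over $|s_1|<\delta/|s_2\cdots s_l|$ gives the claim.

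\emph{Lower bound, Step 1: Folds.} Call $p$ a \emph{fold} of $\omega_k$ if $\ker D^2\omega_k(p)$ is spanned by one vector $e$ and $D^3\omega_k(p)(e,e,e)\ne0$. Let $Z$ be the set of all values $\nabla\omega_k(p)$ at points where $\det D^2\omega_k(p)=0$ and $p$ is not a fold. This set is compact.

By transversality, the points of corank $l$ form a manifold of codimension $l(l+1)/2$. For $l=1$ it is a hypersurface $\Sigma_k$ with normal $D^3\omega_k(e,e,\cdot)$. At a point of $\Sigma_k$ that is not a fold, $e$ is tangent to $\Sigma_k$, so $\nabla\omega_k|_{\Sigma_k}$ has rank at most $d-2$. By the area formula, $Z$ has zero $(d-1)$-dimensional measure.

If $x/n$ stays in a compact set disjoint from $Z$, then
\begin{equation}\label{eq:disp}
	\PP[\xi_n=x]\le Cn^{-(d-1)-\frac23}.
\end{equation}
Indeed, $(W^n\psi_i)_x$ is a finite sum of integrals of $e^{in(\omega_k(p)-p\cdot x/n)}$ against smooth amplitudes of small support, and each stationary point is nondegenerate or a fold. Near a fold, stationary phase in $d-1$ variables gives a factor $n^{-(d-1)/2}$. The remaining one-dimensional phase has nonvanishing third derivative, so van der Corput's lemma gives a factor $n^{-1/3}$; see \cite[Ch.~VIII]{Stein}. The other contributions are smaller.

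\emph{Step 2: A convex piece of the caustic.} Fix a band $\omega=\omega_k$. The map $(p,e)\mapsto D^2\omega(p)e$, $e\ne0$, has $0$ as a regular value. Indeed, at a zero the derivatives in $e$ span the range of $D^2\omega$, and by transversality those in $p$ span a complement. By the parametric form of Sard's theorem, $e\cdot\nabla\omega$ is a Morse function for almost every $e$. The kernel vectors at points of corank $l\ge2$ form a null set, being the image of a manifold of dimension $d-l(l+1)/2+l<d$. Choose a unit vector $e$ outside both exceptional sets, and let $p_0$ maximize $e\cdot\nabla\omega$. Then $\ker D^2\omega(p_0)=\R e$ and $D^3\omega(p_0)(e,\cdot,\cdot)$ is negative definite. So $p_0$ is a fold.

Near $p_0$, the map $\nabla\omega$ therefore embeds $\Sigma_k$ as a graph $S=\{v'+f(v')e\}$ over an open subset of $e^\perp$. Since $e\cdot(\nabla\omega(p)-\nabla\omega(p_0))\le-c|p-p_0|^2$, the Hessian of $f$ is negative definite at the point corresponding to $p_0$. Hence $f$ is concave nearby. By Step 1 and the assumption on $\tau_k$, there is $p_1\in\Sigma_k$ arbitrarily close to $p_0$ with $\nabla\omega(p_1)\notin Z$ and $\tau_k(p_1)>0$. Let $B\subset e^\perp$ be a small ball around the projection of $\nabla\omega(p_1)$. The sets
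\[
	A_\pm=\{v'+te:v'\in B,\ t\le f(v')\pm\eps\}
\]
are convex. For small $\eps$, the shell $E=A_+\setminus A_-$ stays at a fixed positive distance from $Z$.

\emph{Step 3: The mass of the shell.} Let $h(p)$ be the height of $\nabla\omega(p)$ above $S$ in direction $e$. Near $p_1$, both $h$ and $\nabla h$ vanish on $\Sigma_k$, because there the range of $D^2\omega$ is the tangent space of $S$. So $\nabla\omega$ maps the $c\sqrt\eps$-neighborhood of a fixed piece of $\Sigma_k$ into $E$, and $\mu(E)\ge c\sqrt\eps$. On the other hand, $nE$ contains at most $Cn^{d-1}(n\eps+1)$ lattice points. Thus $\mu_n(E)\le C\eps n^{1/3}+Cn^{-2/3}$ by \eqref{eq:disp}. For $\eps=\eta n^{-2/3}$ we obtain
\[
	2\dc(\mu_n,\mu)\ge\mu(E)-\mu_n(E)\ge(c\sqrt\eta-C\eta)\,n^{-\frac13}-Cn^{-\frac23}.
\]
A small fixed $\eta$ gives the claim. \qed

\subsection{Proof of Theorem \ref{thm:1d}}
The zeros of $\omega_k''$ have order at most $\kappa-1$. So \eqref{eq:gamma} holds with $\gamma=1/(\kappa-1)$, and Theorem~\ref{thm:convex} gives the upper bound.

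For the lower bound, split $[0,2\pi]$ into finitely many intervals on each of which some $|\omega_k^{(j)}|$ with $2\le j\le\kappa+1$ is bounded below. We apply van der Corput's lemma \cite[\S\,VIII.1.2]{Stein} to the amplitudes $\Pi_k\wh\psi_i\in H^1$. This gives $|(W^n\psi_i)_x|\le C\|\wh\psi_i\|_{H^1}n^{-1/(\kappa+1)}$, and hence $\PP[\xi_n=x]\le Cn^{-2/(\kappa+1)}$ for all $x$.

Let $I$ be the interval of radius $\eps=\eta n^{-\kappa/(\kappa+1)}$ around $\omega_k'(p_0)$. Since $\tau_k$ is continuous and positive at $p_0$, we have $\mu(I)\ge c\eps^{1/\kappa}$. Therefore
\[
	\mu(I)-\mu_n(I)\ge\big(c\eta^{\frac1\kappa}-C\eta\big)n^{-\frac1{\kappa+1}}-Cn^{-\frac2{\kappa+1}} .
\]
Again a small fixed $\eta$ gives the claim. \qed

\appendix
\section{Optimality of the Coupling}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
	Passing to the first coordinate, we may assume $d=1$. Then $\PP[\xi_n=x]=j_x^2$, where the Bessel functions $j_x=J_x(n)$ are real and satisfy $j_{x+1}+j_{x-1}=(2x/n)j_x$. The density of $nv$ is $\pi^{-1}(n^2-x^2)^{-1/2}$.

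	We fix a small $\eta>0$ below, and then a small $c_0$ and a large $L_0$ depending on $\eta$. Let $L_0\le L\le c_0n^{1/3}$. On the interval $L^{-2}\le1-x/n\le2L^{-2}$, the density of $nv$ is comparable to $L/n$. This interval contains at least $cnL^{-3}$ disjoint windows of length $10L$.

	Fix a window, let $x_0$ be its first integer, and write $x_0/n=\cos\theta$. Then $\sqrt2/L\le\theta\le C/L$, and
	\[
		j_{x+1}-2\cos\theta\,j_x+j_{x-1}=\frac{2(x-x_0)}nj_x .
	\]
	Variation of constants gives $A\ge0$ and $\beta\in\R$ such that, in the window,
	\[
		j_x=A\cos(\theta x+\beta)+\sum_{x_0<y<x}\frac{\sin\theta(x-y)}{\sin\theta}\,\frac{2(y-x_0)}nj_y .
	\]
	The sum is at most $CL^3n^{-1}\max|j_y|$, with the maximum over the window. For small $c_0$ it is therefore at most $\eta A$. The window contains two periods of the cosine. So it contains intervals $I_0$ and $I_1$ of length $\eta L$ with $j_x^2\le C\eta^2A^2$ on $I_0$ and $j_x^2\ge A^2/2$ on $I_1$. Let $I_0'$ and $I_1'$ be their middle halves. We distinguish two cases.
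	\begin{itemize}
		\item If $A^2\le L/(\eta n)$, then $\PP[nv\in I_0']\ge c\eta L^2/n$ and $\PP[\xi_n\in I_0]\le C\eta^2L^2/n$.
		\item If $A^2>L/(\eta n)$, then $\PP[\xi_n\in I_1']\ge cL^2/n$ and $\PP[nv\in I_1]\le C\eta L^2/n$.
	\end{itemize}
	Let $\eta$ be small. In both cases, and for any coupling, the following event has probability at least $c\eta L^2/n$: one of $\xi_n$, $nv$ lies in the window, and $|\xi_n-nv|\ge\eta L/4$. Each outcome belongs to at most two of these events. Summing over the windows gives
	\[
		\PP\big[|\xi_n-nv|\ge\eta L/4\big]\ge c\eta/L .
	\]
	This is the tail bound. Integrating it gives $\cW_1(\mu_n,\mu)\ge cn^{-1}\log n$ for large $n$, and Theorem~\ref{thm:main} gives the matching upper bound.
\end{proof}

\end{document}
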